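\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}

\begin{center}
{\large\bf Exact Coefficients and the Universal Term of the\\ Entanglement Entropy on Fuzzy Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the large $N$ entanglement entropy of a free scalar field on the fuzzy sphere, the Moyal plane and the fuzzy disc. The leading term is an explicit integral for every polar cap. The coefficients $0.39$, $0.23$ and $0.34$ found numerically by Dou and Ydri are obtained exactly. For the conformally coupled sphere and the massless plane we prove that the next term is $-F$, where $F=\frac18\log2-\frac{3\zeta(3)}{16\pi^2}$ is the three-sphere free energy of the commutative scalar. This holds even when the leading term obeys a volume law. For every other positive mass on the sphere we prove that the correction to the leading term is bounded.
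\end{abstract}

\section{Introduction}

Quantum fields contribute to the entropy of a black hole through their entanglement across the horizon \cite{bkls,sred}. This contribution is finite only if the short distance structure of space is modified. Fuzzy spaces provide such a modification while preserving the rotational symmetry, so it is natural to ask which features of the entropy they change and which they keep.

Dou and Ydri \cite{dy} studied this question numerically for a free matrix field. They found
\begin{equation}\label{old}
S\simeq0.39\sqrt{l(l+1)},\qquad S\simeq0.23\,(2n+1),\qquad S\simeq0.34\,N
\end{equation}
for half of a fuzzy sphere of spin $l$, for a sub-disc of size $n$, and for half of the entries of an $N\times N$ fuzzy disc. Dou \cite{dou} refined the first coefficient to $0.3960$. He also argued, with numerical support, that each sector of the model can be replaced by a homogeneous chain. Karczmarek and Sabella-Garnier \cite{ksg} considered polar caps of any angle $\theta$. They inferred from their data that $S/N$ is a function of $\theta$ up to terms of order $1/N$, and that small caps obey a volume law. Further numerical results are in \cite{sg,st}, and a Green's function method for the R\'enyi entropies is developed in \cite{ad}. The logarithmic term for a single bosonic chain of the relevant dual Hahn type is discussed in \cite{bnp}. To our knowledge the coefficients in (\ref{old}) and the function of $\theta$ have not been derived, and the subleading term has not been determined.

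The subleading term is of particular interest. For a disc in a commutative conformal theory it equals $-F$, where $F$ is the free energy on the three-sphere \cite{chm}. For a real scalar \cite{kps}
\begin{equation}\label{F}
F=\frac{\log 2}{8}-\frac{3\zeta(3)}{16\pi^2}=0.0638\ldots
\end{equation}
This value has been seen numerically on a radial lattice \cite{lm}, although its extraction is sensitive to the regulator \cite{chmy}. The Ising value of $F$ has been estimated in a different kind of fuzzy sphere model, built from fermions in a Landau level \cite{hzh}. In the matrix model even the area law fails, and it is not evident that $F$ should appear.

The aim of this paper is to compute both terms, with control of the errors. The main observation is that at conformal coupling the entanglement spectrum is given, at finite $N$, by the singular values of a weighted Cauchy matrix. We combine this with three known results: the Peschel--Chung solution of the homogeneous chain \cite{pc}, the relation between Cauchy matrices and sums over partitions used by Borodin and Olshanski \cite{bo}, and Macdonald's multivariable Saalsch\"utz sum \cite{bf}.

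The paper is organized as follows. In section 2 we set up the formalism, apply it to the homogeneous chain, and prove the estimates we need. In the first part of section 3 we treat the fuzzy sphere, where the main result is equation (\ref{main}). In the second part we treat the Moyal plane and the fuzzy disc. Section 4 contains our conclusions.

\section{The regularized chain}

Consider $H=\frac12(\pi^T\pi+\varphi^TV\varphi)$ with $V>0$, and put $W=V^{1/2}$. We cut the chain into a left part $A$ and a right part $B$. The ground state entropy is \cite{bkls,sred}
\begin{equation}
S=\sum_i\eta(\lambda_i),\qquad
\eta(\lambda)=\log\frac{\sqrt\lambda}{2}+\sqrt{1+\lambda}\,\log\frac{1+\sqrt{1+\lambda}}{\sqrt\lambda},
\end{equation}
where the $\lambda_i$ are the eigenvalues of $\Lambda=-(W^{-1})_{BA}W_{AB}=(W^{-1})_{BB}W_{BB}-1$. The nonzero $\lambda_i$ are unchanged if $A$ and $B$ are exchanged or if $V$ is rescaled. Since $\eta(0)=0$ and $\eta'(\lambda)=\frac12\int_0^1dt/(1-t^2+\lambda)$, the substitution $t=\tanh\pi\omega$ gives
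\begin{equation}\label{av}
S=\big\langle\log\det(1+\cosh^2(\pi\omega)\,\Lambda)\big\rangle,\qquad
\langle u\rangle\equiv\frac\pi2\int_0^\infty\frac{u(\omega)\,d\omega}{\cosh^2\pi\omega}.
\end{equation}
Note that $\langle1\rangle=\frac12$ and $\langle\omega^2+\frac14\rangle=\frac16$. Throughout, $\lesssim$ and $\asymp$ hide constants independent of the size of the system, and $\|\cdot\|_1$ is the trace norm.

\paragraph{Cauchy matrices.}
Suppose that $W^{-1}=\Delta YY^T\Delta$, with $\Delta$ diagonal and $Y$ lower triangular. Then $1+\Lambda$ is similar to $(Y_{BA}Y_{BA}^T+Y_{BB}Y_{BB}^T)(Y_{BB}Y_{BB}^T)^{-1}$. Hence the $\sqrt{\lambda_i}$ are the singular values of $M=(Y_{BB}^{-1}Y_{BA})^T$.

Let $T_z$ be the lower triangular matrix with entries $(z)_{c-d}/(c-d)!$, so that $T_zT_{z'}=T_{z+z'}$. Induction on $q$ at fixed $p+q$ gives
\[
\sum_{i=0}^q\frac{(-\frac12)_i\,(\frac12)_{p+q+1-i}}{i!\,(p+q+1-i)!}=\frac{\alpha_p\beta_q}{p+q+1},
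\qquad \alpha_p=\frac{(\frac12)_{p+1}}{p!},\quad\beta_q=\frac{(\frac12)_q}{q!}.
\]
Here $\alpha_p\asymp(p+1)^{1/2}$ and $\beta_q\asymp(q+1)^{-1/2}$. Label the sites of $A$ as $a-1-p$ and those of $B$ as $a+q$, with $p,q\ge0$. If $Y=T_{1/2}D^{1/2}$ with $D$ diagonal, we obtain
\begin{equation}\label{M}
M_{pq}=g_p\,\frac{\alpha_p\beta_q}{p+q+1}\,g'_q ,
\end{equation}
with the weights
\begin{equation}\label{weights}
g_p^2=\rho(0)^{\frac12}\prod_{c=1}^p\rho(c),\qquad
g_q'^2=\rho(0)^{\frac12}\prod_{c=1}^q\rho(-c),\qquad
\rho(c)=\frac{D(a-1-c)}{D(a-c)} .
\end{equation}
The weights are set to zero beyond the ends of the chain.

The first example is the infinite homogeneous chain, $V_{cc}=1+k^2$ and $V_{c,c+1}=-k$ with $0<k<1$. Here $Y_{cd}=k^{c-d}(T_{1/2})_{cd}$, so (\ref{M}) holds with $\rho\equiv k^2$. Its entropy is known (see \cite{pc}, and equation (46) of \cite{edtp}, which is written for two cuts):
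\begin{equation}\label{s}
s(k)=\frac{1+k^2}{6\pi}K(k)K'(k)-\frac1{24}\log\frac{16(1-k^2)^2}{k^2}.
\end{equation}
Here $K$ is the complete elliptic integral and $K'(k)=K(\sqrt{1-k^2})$. With $\kappa=k^2$, the standard expansions of $K$ give $s(0)=0$ and
\begin{gather}
s=\frac16\log\frac{2}{1-\kappa}+o(1)\quad(\kappa\to1),\label{s1}\\
\Big|\frac{ds}{d\kappa}\Big|\lesssim\frac1{1-\kappa}+|\log\kappa|,\qquad
\Big|\frac{d^2s}{d\kappa^2}\Big|\lesssim\frac1{(1-\kappa)^2}+\frac1\kappa .\label{s2}
\end{gather}

We also need a deformation of $M$. Put $z=\frac12+i\omega$. Let $M^\omega$ be the matrix (\ref{M}) with $(\frac12)_{p+1}(\frac12)_q$ replaced by $|(z)_{p+1}(z)_q|$. We expand $\det(1+M^\omega M^{\omega T})$ in squared minors, and read the rows $p_i$ and columns $q_i$ of a minor as the Frobenius coordinates of a partition $\nu$. The determinant of $1/(p_i!\,q_j!\,(p_i+q_j+1))$ is $1/H_\nu$, where $H_\nu$ is the product of the hook lengths. Therefore
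\begin{equation}\label{Z}
Z(\omega)\equiv\det(1+M^\omega M^{\omega T})=\sum_\nu\frac{(z)_\nu(1-z)_\nu}{H_\nu^2}\prod_{\square\in\nu}\rho(c_\square).
\end{equation}
Here $c_\square$ is the content of a box (column minus row), and $(z)_\nu=\prod_\square(z+c_\square)$. For $\rho\equiv k^2$ this is the normalization of the $z$-measure \cite{bo},
\begin{equation}\label{Zhom}
Z(\omega)=(1-k^2)^{-(\omega^2+1/4)} .
\end{equation}

\paragraph{Varying the weights.}
For arbitrary nonnegative weights we define $S=\Tr\eta(MM^T)$. Put
\[
\cH=\begin{pmatrix}0&M\\M^T&0\end{pmatrix},\qquad f(x)=\eta(x^2),\qquad\psi(x)=\min(|x|,1),
\]
so that $S=\frac12\Tr f(\cH)$. Rescale the weights so that $\cH\to e^{\tau X/2}\cH e^{\tau X/2}$, with $X$ diagonal. We claim that
\begin{equation}\label{der}
\Big|\frac{dS}{d\tau}\Big|\lesssim\Tr|X|\,\psi(\cH),\qquad
\Big|\frac{d^2S}{d\tau^2}\Big|\lesssim\Tr X^2\psi(\cH).
\end{equation}
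Indeed $dS/d\tau=\frac12\Tr X\chi(\cH)$, where $\chi(x)=xf'(x)=\int_0^1x^2dt/(1-t^2+x^2)$. This function obeys $0\le\chi\le\psi$ and $|x\chi'|\le2\chi$. In an eigenbasis of $\cH$,
\[
\frac{d^2S}{d\tau^2}=\frac14\sum_{i,j}|X_{ij}|^2(x_i+x_j)\frac{\chi(x_i)-\chi(x_j)}{x_i-x_j}.
\]
The coefficient of $|X_{ij}|^2$ is $\lesssim\psi(x_i)+\psi(x_j)$. When $\frac12\le x_i/x_j\le2$ this follows from the mean value theorem, and otherwise from $|x_i+x_j|\le3|x_i-x_j|$. This proves (\ref{der}) for finite matrices. Exponentially decaying weights are reached by truncation, since $|f'|\le1$ makes $S$ continuous in the trace norm.

To use (\ref{der}) we need local bounds on $\psi(\cH)$. Let $R$ be a power of $2$. Let $I$ be a set of rows, or a set of columns, whose indices satisfy $R\le p+1<2R$. Let $G$ be the largest weight on $I$, and put $\psi_I=\Tr1_I\psi(\cH)$.
\begin{itemize}
\item[(a)] {\it If $g_p,g'_p\lesssim(p+1)^\delta$ with $\delta=0$ or $\frac14$, then $\psi_I\lesssim R^{2\delta}$.}
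\item[(b)] {\it Let $R_0\le R$ be a power of $2$. Suppose that $g,g'\lesssim1$ and $\sum_pg_p^2\lesssim R_0$. Suppose also that either $R_0=1$, or $g_p\gtrsim1$ for $R_0\le p+1<2R_0$. Then $\psi_I\lesssim G\,(R/R_0)^{1/2}$.}
\end{itemize}
To prove these, put $u_p=g_p\alpha_p/(p+1)$ and $u'_q=g'_q\beta_q$. We use
\[
\frac1{p+q+1}=\int_0^1x^px^q\,dx=\frac1{p+1}-\frac{q}{p+1}\int_0^1x^px^q\,dx .
\]
Each integral factors a submatrix into two Hilbert--Schmidt operators. For any sets $P$ of rows and $Q$ of columns this gives
\begin{align}
\|M_{PQ}\|_1^2&\lesssim\sum_Pg_p^2\ \sum_Q\frac{g_q'^2}{(q+1)^2},\label{t1}\\
\|M_{PQ}-u_Pu_Q'^T\|_1^2&\lesssim\sum_P\frac{g_p^2}{(p+1)^2}\ \sum_Qg_q'^2 .\label{t2}
\end{align}
Moreover $\psi\le1$ and $\psi\le|x|$ imply, for any matrix $\Theta$,
\begin{equation}\label{t3}
\psi_I\le\|\Theta\|_1+\|\cH(1_I-\Theta)\|_1 .
\end{equation}

For (a), split the other index at $R$. Apply (\ref{t1}) to the part with $p\lesssim q$ and (\ref{t2}) to the part with $q\lesssim p$. Then $\cH1_I$ is a matrix of rank one plus a remainder of trace norm $\lesssim R^{2\delta}$. Take for $\Theta$ the projection on the row space of the rank one term.

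For (b) with $I$ a set of columns, use (\ref{t1}) and $\Theta=0$. If $I$ is a set of rows, split the columns at $R_0$ and put $Q=\{q:q+1<R_0\}$. Then
\[
\|M^T1_I-u'_Qu_I^T\|_1\lesssim G\,(R/R_0)^{1/2}.
\]
If $R_0=1$ then $Q$ is empty and we are done. Otherwise apply the same bound to the full block of rows $I_0$ at scale $R_0$. The vector $e=u_{I_0}/\|u_{I_0}\|^2$ then obeys $\|e\|\lesssim1$ and $\|M^Te-u'_Q\|\lesssim1$. Since $\|u_I\|\lesssim G$, the choice $\Theta=e\,u_I^T$ in (\ref{t3}) proves (b).

\paragraph{The critical limit.}
The determinants in (\ref{av}) and (\ref{Z}) differ only through the sites near the cut, in the following precise sense. {\it Take a sequence of weights, each finitely supported or exponentially decaying. Suppose that $g_p,g'_p\lesssim(p+1)^{1/4}$ uniformly, and that $g_p,g'_p\to1$ for every $p$. Then}
\begin{equation}\label{uv}
S-\langle\log Z\rangle\longrightarrow\tfrac16\log2 .
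\end{equation}
By (\ref{s1}) and (\ref{Zhom}) this is true for the homogeneous chain with $k\to1$. It is therefore enough to show that the limit exists and is the same for all such sequences.

Let $X$ be diagonal, with entries $2\log|\Gamma(p+1+z)/\Gamma(p+\frac32)|$ on the rows and $2\log|\Gamma(p+z)/\Gamma(p+\frac12)|$ on the columns. The product formula for $\Gamma$ gives $0\le-X_p\lesssim\omega^2/(p+1)$. Put $\cH_\tau=\cosh(\pi\omega)\,e^{\tau X/2}\cH e^{\tau X/2}$. Since $|\Gamma(z)|^2=\pi/\cosh\pi\omega$, the off-diagonal block of $\cH_1$ is $M^\omega$. Hence
\[
S-\langle\log Z\rangle=-\Big\langle\int_0^1d\tau\ \Tr X\frac{\cH_\tau^2}{1+\cH_\tau^2}\Big\rangle .
\]
By (a), the indices at scale $R$ contribute $\lesssim\omega^2\cosh(\pi\omega)R^{-1/2}$ to the trace. This is summable in $R$ and has a finite average. By dominated convergence it suffices to show that, at fixed $\omega$ and $\tau$, the matrices $\cH_\tau$ have a strong resolvent limit which does not depend on the sequence.

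Absorb the factors depending on $\omega$ and $\tau$ into $\alpha_p$ and $\beta_q$, which keep their orders of magnitude. Let $\cH_\infty$ be the resulting matrix with $g=g'=1$. It acts on the space $\mathcal D$ of finitely supported vectors $(y,y')$ with $\sum_q\beta_qy'_q=0$. This space is dense because $\beta\notin\ell^2$. The components of $\cH_\infty(y,y')$ decay like $p^{-3/2}$.

The operator $\cH_\infty$ is essentially self-adjoint on $\mathcal D$. To see this, define $\cH^0$ by replacing $1/(p+q+1)$ with $1_{q\le p}/(p+1)$. The entries change by $\lesssim1/(p+q+1)$, which is a bounded perturbation by Hilbert's inequality. The operator $\cH^0$ takes partial sums. It is inverted by the half-line Jacobi matrix $\mathcal J$ which links row $p$ to the columns $q=p$ and $q=p+1$, with entries $\pm(p+1)/(\alpha_p\beta_q)$ respectively. More precisely, $\mathcal J$ maps finitely supported vectors onto $\mathcal D$, and $\cH^0\mathcal J=1$. The entries of $\mathcal J$ grow linearly, so $\mathcal J$ is essentially self-adjoint by Carleman's criterion \cite{akh}. Thus $(\cH^0\pm i)\mathcal J=1\pm i\mathcal J$ has dense range, as required.

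Finally let $(y,y')\in\mathcal D$. The vectors $(y/g,y'/g')$ tend to $(y,y')$. Their images under $\cH_\tau$ are dominated by $p^{-5/4}$, and so tend to $\cH_\infty(y,y')$ in $\ell^2$. Convergence on a core implies strong resolvent convergence. This proves (\ref{uv}).

\paragraph{Varying the potential.}
Away from conformal coupling we use a bound valid for any finite chain. Let $\Pi$ and $\Pi'$ be the orthogonal projections on $W^{1/2}\mathbb R^A$ and $W^{-1/2}\mathbb R^A$. {\it If $W$ varies with $\dot W\ge0$, and $X=\frac12W^{-1/2}\dot WW^{-1/2}$, then}
\begin{equation}\label{pot}
|\dot S|\le\Tr X,\qquad|\dot S|\lesssim\Tr X\,|\Pi-\Pi'|^{1/2}.
\end{equation}
For the proof put $E=W^{1/2}1_AW^{-1/2}$, $\hat\cH=i(E-E^T)$ and $\Omega=E+E^T-1$. Relative to the range of $\Pi$, the idempotent $E$ has the form $\left(\begin{smallmatrix}1&\hat M\\0&0\end{smallmatrix}\right)$, and $1+\hat M\hat M^T$ has the spectrum of $W_{AA}(W^{-1})_{AA}$. It follows that $S=\frac12\Tr f(\hat\cH)$, that $\Omega$ anticommutes with $\hat\cH$, and that $\Omega^2=1+\hat\cH^2$. The Kerzman--Stein identities $\Pi\Omega=E$ and $\Pi'\Omega=E^T$ give $(\Pi-\Pi')^2=\hat\cH^2/(1+\hat\cH^2)$.

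Now $\dot E$ is the commutator of $(W^{1/2})\dot{}\,W^{-1/2}$ with $E$. The antisymmetric part of this matrix generates a rotation and does not affect $S$. Its symmetric part is $X$. Therefore
\[
\dot S=\tfrac i2\Tr f'(\hat\cH)[X,\Omega]=\Tr X\,\Xi,\qquad\Xi=i\Omega f'(\hat\cH).
\]
The modulus of the hermitian matrix $\Xi$ is the function $\sqrt{1+x^2}\,|f'(x)|=|x|\,\mathrm{arsinh}(1/|x|)$ of $\hat\cH$. This function is at most $1$, and it is $\lesssim(x^2/(1+x^2))^{1/4}$. Both bounds in (\ref{pot}) follow.

\section{Fuzzy spaces}

\subsection{The fuzzy sphere}

The field is a hermitian $N\times N$ matrix, $N=2l+1$, with Lagrangian
\[
\tfrac12\Tr\big(\dot\phi^2-\phi[L_i,[L_i,\phi]]-\mu^2\phi^2\big).
\]
As shown in \cite{dy}, the theory splits into independent chains, one for each diagonal of the matrix, and $S=S_0+2\sum_{m\ge1}S_m$. The $m$th chain has the sites $c=0,\dots,N-m-1$. With $P_c=c(N-m-c)$, its potential can be written as
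\begin{equation}\label{V}
V_{cc}=P_c+P_{c+1}+Nm+\mu^2,\qquad V_{c-1,c}=-J_c,\qquad J_c=\sqrt{P_c(P_c+Nm)} .
\end{equation}

We consider two kinds of regions, made of entries $\phi_{ij}$ with $i,j\ge1$.
\begin{itemize}
\item The {\it triangle} $i+j\le n+\frac12$, where $n$ is half an odd integer. It represents a polar cap \cite{ksg}, whose angle we define by $\cos\theta=1-n/N$. Passing to the complement replaces $n$ by $2N-n$, so we may assume $n<N$. The hemisphere of \cite{dy} is $n=N-\frac12$.
\item The {\it square} $i,j\le n$, where $n\le N/2$ is an integer.
\end{itemize}
The region contains the first $a$ sites of the $m$th chain and leaves out $b=N-m-a\ge a$ sites. For the square $a=\bar a(m)\equiv n-m$. For the triangle $a=\bar a(m)\pm\frac14$, where $\bar a(m)\equiv(n-m)/2$ and the sign alternates with $m$. We define
\begin{equation}\label{I}
k^2=\frac{ab}{(a+m)(b+m)},\qquad I(n,N)=2\int_0^ns(k)\big|_{a=\bar a(m)}\,dm .
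\end{equation}
The function $I$ is homogeneous of degree one in $(n,N)$.

\paragraph{The exact spectrum.}
We first take the conformal value $\mu^2=\frac14$. For $j=m,\dots,N-1$ and $|\sigma|\le\frac12$, consider the dual Hahn polynomials with parameters $m+\sigma$ and $m-\sigma$,
\[
\mathsf R^\sigma_c(j)=\frac{(m+\sigma+1)_c}{c!}\,
{}_3F_2\!\left({-c,\ m-j,\ m+j+1\atop m+\sigma+1,\ m+1-N};1\right).
\]
Their orthogonality relation (section 9.6 of \cite{kls}) takes the form
\begin{gather*}
\sum_j\varpi_j\frac{\Gamma(j+1+\sigma)}{\Gamma(j+1-\sigma)}\mathsf R^\sigma_c(j)\mathsf R^\sigma_d(j)=D_\sigma(c)\,\delta_{cd},\\
D_\sigma(c)=\frac{\Gamma(c+m+1+\sigma)\,\Gamma(N-m-c)}{c!\ \Gamma(N-c-\sigma)},
\end{gather*}
where $\varpi_j>0$ does not depend on $\sigma$. Their recurrence relation at $\sigma=0$ says that $(\varpi_j/D_0(c))^{1/2}\mathsf R^0_c(j)$ are the normalized eigenvectors of (\ref{V}), with eigenvalues $j(j+1)+\mu^2=(j+\frac12)^2$.

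The series for $\mathsf R^\sigma_c$ has the form $\sum_ie_i(j)\,(m+\sigma+1+i)_{c-i}/(c-i)!$, with $e_i$ independent of $\sigma$. Hence $\mathsf R^0=T_{-\sigma}\mathsf R^\sigma$. For $\sigma=\pm\frac12$ the ratio of Gamma functions in the sum over $j$ is $(j+\frac12)^{\pm1}$. We conclude that
\begin{equation}\label{chol}
W^{2\sigma}=D_0^{-1/2}\,T_{-\sigma}D_\sigma T_{-\sigma}^T\,D_0^{-1/2},\qquad\sigma=\pm\tfrac12 .
\end{equation}
Thus the entanglement spectrum is given exactly by (\ref{M}) and (\ref{weights}) with $D=D_{-1/2}$, that is with
\begin{equation}\label{rho}
\rho(c)=\frac{a-c}{a-c+m-\frac12}\cdot\frac{b+c}{b+c+m+\frac12}.
\end{equation}

For these weights the sum (\ref{Z}) can be done. Let $\mathsf B$ be the rectangular diagram with $b$ rows and $a$ columns. The multivariable Saalsch\"utz formula (section 4 of \cite{bf}, in the limit $q=t\to1$) states that
\[
\sum_{\nu\subset\mathsf B}\frac{(-a)_\nu(b)_\nu(z)_\nu(z')_\nu}{H_\nu^2\,(\gamma)_\nu\,(z+z'-\gamma-a+b)_\nu}
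=\frac{(\gamma-z)_{\mathsf B}(\gamma-z')_{\mathsf B}}{(\gamma)_{\mathsf B}(\gamma-z-z')_{\mathsf B}} .
\]
With $z'=1-z$ and $\gamma=b+m+\frac12$ the left side is (\ref{Z}). Therefore
\begin{equation}\label{prod}
Z(\omega)=\prod_{i=1}^a\prod_{j=1}^b\frac{r^2+\omega^2}{r^2-\frac14},\qquad r=m+i+j-1 .
\end{equation}
In particular the second R\'enyi entropy of the sector, $\frac12\log\det(1+\Lambda)=\frac12\log Z(0)$, is known exactly for every $N$.

\paragraph{Sectors with large $m$.}
We now show that the homogeneous approximation of \cite{dou} has no first order correction:
\begin{equation}\label{large}
|S_m-s(k)|\lesssim\epsilon^2,\qquad\epsilon=\frac1m+\frac1a,\qquad\text{for }m\ge40,\ b\ge a\ge40 .
\end{equation}
The potential (\ref{V}) is invariant under reversal of the chain. So $S_m$ is also given by a second set of weights, built from the function $\tilde\rho$ obtained by exchanging $a$ and $b$ in (\ref{rho}). We will see that the two sets deviate from the homogeneous weights $k^{p+1/2}$ in opposite directions.

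Put $h=m/(a+m)$, so that $h\epsilon=1/a$, and let
\[
\ell(\tau)=\log\frac{a-\tau c}{a-\tau c+m-\frac\tau2}+\log\frac{b+\tau c}{b+\tau c+m+\frac\tau2}.
\]
At $\tau=1,0,-1$ this equals $\log\rho(c)$, $\log k^2$ and $\log\tilde\rho(c)$. For $x\ge a/2$, the first and second derivatives of $\log(x/(x+m))$ are $\lesssim h$ times a factor $1/a$ for each $\partial_x$ and a factor $1/m$ for each $\partial_m$. For $|c|\le a/2$ and $|\tau|\le1$ we thus have
\[
|\ell'|\lesssim h\epsilon(1+h|c|),\qquad|\ell''|\lesssim h\epsilon^2(1+h|c|)^2 .
\]
For $p\le a/2$ write the two sets of weights as $k^{p+1/2}e^{X_p/2}$ and $k^{p+1/2}e^{\tilde X_p/2}$. Summing over $c$ we find, on both rows and columns and with $y=h(p+1)$,
\begin{equation}\label{X}
|X_p|+|\tilde X_p|\lesssim\epsilon\,y(1+y),\qquad|X_p+\tilde X_p|\lesssim\epsilon^2y(1+y)^2 .
\end{equation}

The weights also decay. Both $\rho(c)$ and $\tilde\rho(c)$ are at most $\exp\big(-\frac{m}{2(a+m+|c|)}\big)$. The squared weights are therefore at most $(1+hp/2m)^{-m/2}\le(1+hp/80)^{-20}$. Since $k^2\le1-h$, all three sets of weights are $\lesssim(1+y)^{-10}$, and so are their geometric interpolations.

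Choose $R_0$ with $\frac12<hR_0\le1$. If $R_0>1$ then $k\ge1-h\ge\frac12$, and by (\ref{X}) all these weights are $\gtrsim1$ at scale $R_0$. Statements (a) and (b) of section 2 then give
\begin{equation}\label{dens}
\psi_I\lesssim(1+hR)^{-9}.
\end{equation}

We first remove the indices $p>a/2$ from each of the three sets, by multiplying their weights by $e^{-\tau/2}$ with $0\le\tau<\infty$. These indices have $hR>1/(4\epsilon)$, and by (b) their contribution to (\ref{dens}) carries a factor $e^{-\tau/2}$. By (\ref{der}) each entropy changes by $O(\epsilon^9)$.

Let $\Phi(X)$ be the entropy for the truncated weights $k^{p+1/2}e^{X_p/2}$. Taylor's formula, with (\ref{der}), (\ref{X}) and (\ref{dens}), gives
\[
|\Phi(X)+\Phi(\tilde X)-2\Phi(0)|\lesssim\epsilon^2\sum_R\frac{hR\,(1+hR)^3}{(1+hR)^9}\lesssim\epsilon^2,
\]
where $R$ runs over the powers of $2$. Up to $O(\epsilon^9)$, both $\Phi(X)$ and $\Phi(\tilde X)$ equal $S_m$, and $\Phi(0)$ equals $s(k)$. This proves (\ref{large}).

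\paragraph{Sectors with fixed $m$.}
From now on $n\to\infty$, and $N$ may depend on $n$ in any allowed way. For fixed $m$ we have $\rho(c)\to1$. If $m\ge1$ the weights are at most $1$. If $m=0$ their squares are at most $\prod_{i=1}^{p+1}i/(i-\frac12)\lesssim(p+1)^{1/2}$. So (\ref{uv}) applies, and (\ref{prod}) gives
\[
S_m=\frac16\log2+\sum_{i=1}^a\sum_{j=1}^bw(m+i+j-1)+o(1),\qquad
w(r)=\Big\langle\log\frac{r^2+\omega^2}{r^2-\frac14}\Big\rangle .
\]
Since $w(r)=1/(6r^2)+O(r^{-4})$, the function $v(r)=w(r)+\frac16\log(1-r^{-2})$ is $O(r^{-4})$.

The double sum of $-\log(1-r^{-2})$ telescopes. For $m\ge1$ it equals $-\log(1-k^2)$. For $m=0$, with the term $r=1$ omitted, it equals $\log2\xi$, where $\xi\asymp n$ is the value of $ab/N$ in that sector. For fixed $m\ge1$ we have $1-k^2\sim m/\xi$. Hence
\begin{align}
S_0&=\frac16\log4\xi+w(1)+\sum_{r\ge2}r\,v(r)+o(1),\label{S0}\\
S_m&=\frac16\log\frac{2\xi}{m}+\sum_{r>m}(r-m)\,v(r)+o(1),\qquad m\ge1 .\label{Sm}
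\end{align}

\paragraph{The sum over sectors.}
Fix $m_0\ge40$. There are $O(m_0)$ sectors with $0<a<m_0$. In each of them $M$ has fewer than $m_0$ rows and $\Tr MM^T\le C(m_0)\rho(0)\to0$. They contribute $o(1)$, and so does the corresponding part of the integral (\ref{I}).

In the sectors with $m>m_0$ and $a\ge m_0$ we replace $S_m$ by $s(k)$. By (\ref{large}) the total error is $O(1/m_0)$. Regard $\kappa=k^2$ as a function of $m$ and $a$. Its first derivatives are $O(1/n)$ and its second derivatives are $O(1/n^2)$, while $1-\kappa\gtrsim m/n$ and $\kappa\gtrsim(a/n)^2$. By (\ref{s2}), the first derivatives of $s(k)$ are $O(\epsilon)$ and the second derivatives are $O(\epsilon^2)$. We may therefore replace $a$ by $\bar a(m)$, pairing neighbouring values of $m$ to cancel the alternating shifts, and then apply the midpoint rule. The error is again $O(1/m_0)$. Thus
\[
S-I=S_0+2\sum_{m=1}^{m_0}S_m-2\int_0^{m_0+1/2}s(k)\,dm+O(1/m_0)+o(1).
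\]

By (\ref{s1}) the integrand is $\frac16\log(2\xi/m)+o(1)$. When we insert (\ref{S0}) and (\ref{Sm}), the terms in $\log\xi$ cancel. We let $n\to\infty$ and then $m_0\to\infty$, and use Stirling's formula. The result is
\[
\lim(S-I)=w(1)+\sum_{r\ge2}r^2v(r)-\frac16\log\pi=\sum_{r\ge1}\Big(r^2w(r)-\frac16\Big)-\frac1{12}.
\]
In the last step we used $\sum_{r\ge2}[r^2\log(1-r^{-2})+1]=\log\pi-\frac32$, which also follows from Stirling's formula.

The right side equals $\langle C(\omega^2)\rangle$, where
\[
C(u)=\sum_{r\ge1}\Big[r^2\log\frac{r^2+u}{r^2-\frac14}-\big(u+\tfrac14\big)\Big]-\tfrac12\big(u+\tfrac14\big).
\]
The numbers $r^2-\frac14$, with multiplicities $r^2$, form the spectrum of the conformal Laplacian on $S^3$. We have $C(-\frac14)=0$ and $C'(u)=-\frac\pi2\sqrt u\,\coth\pi\sqrt u$. Consequently
\begin{align*}
\langle C(\omega^2)\rangle&=-\frac\pi2\int_0^{1/2}x^2\cot\pi x\,dx-\frac\pi2\int_0^\infty x^2(\coth\pi x-1)\,dx\\
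&=-\Big(\frac{\log2}8-\frac{7\zeta(3)}{16\pi^2}\Big)-\frac{\zeta(3)}{4\pi^2}=-F .
\end{align*}
We have proved our main result. {\it At conformal coupling, for triangles and for squares,}
\begin{equation}\label{main}
\boxed{\ S=I(n,N)-\frac{\log2}{8}+\frac{3\zeta(3)}{16\pi^2}+o(1)\ }
\end{equation}
{\it as $n\to\infty$, uniformly in $N$.}

For a polar cap we put $x=m/N$ and obtain $S=N\cS(\theta)-F+o(1)$, with
\begin{equation}\label{cap}
\cS(\theta)=2\int_0^{1-|\cos\theta|}s(k)\,dx,\qquad
k^2=\frac{(1-x)^2-\cos^2\theta}{(1+x)^2-\cos^2\theta}.
\end{equation}
This is the function computed numerically in \cite{ksg}.

For the hemisphere $\cos\theta=1/(2N)$. By (\ref{s2}) we have $\cS(\theta)-\cS(\frac\pi2)=O(\cos^2\theta)$, so we may set $\theta=\frac\pi2$. Then $k=(1-x)/(1+x)$, and Landen's transformation turns (\ref{s}) into
\[
s=\frac{1+x^2}{6\pi}K(x)K'(x)-\frac1{12}\log\frac{16x}{1-x^2}.
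\]
Let $c_j=\big((\frac12)_j/j!\big)^2$. Using $K(x)=\frac\pi2\sum_jc_jx^{2j}$ and $\int_0^1x^{2j}K'(x)\,dx=\frac{\pi^2}4c_j$, we find
\begin{equation}
\cS(\tfrac\pi2)=\frac{\pi^2}{24}\sum_{j\ge0}c_j(c_j+c_{j+1})-\frac{1+2\log2}{6}=0.1980\ldots
\end{equation}
Since $N=2\sqrt{l(l+1)}+O(1/N)$, the entropy of the hemisphere is
\begin{equation}\label{hemi}
S=(0.3960\ldots)\sqrt{l(l+1)}-F+o(1).
\end{equation}
The coefficient agrees with all four digits reported in \cite{dou}.

\paragraph{Other masses.}
We conclude this part by showing that, for every fixed $\mu>0$,
\begin{equation}\label{mass}
S=I(n,N)+O(1).
\end{equation}
We apply (\ref{pot}) with $\mu^2$ as the parameter, so that $X=\frac14V^{-1}$. The sector $m=0$ changes by $O(1)$, since $\Tr V^{-1}\le1+\mu^{-2}$. For the other sectors it suffices to prove $|dS_m/d\mu^2|\lesssim m^{-7/6}$.

Let $m\ge1$ and $\mu\ge0$. Then
\begin{equation}\label{forms}
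V\ge m^2,\qquad\varphi^TV\varphi\ge\sum_cJ_c(\varphi_c-\varphi_{c-1})^2,\qquad(V^{-1})_{dd}\le\frac1{Nm}.
\end{equation}
The first bound follows from the spectrum, and the second from $J_c\le P_c+Nm/2$. The third follows because $\varphi^TV\varphi-\mu^2\|\varphi\|^2-Nm\,\varphi_d^2$ equals
\[
\sum_{c\le d}\big(\sqrt{P_c+Nm}\,\varphi_{c-1}-\sqrt{P_c}\,\varphi_c\big)^2+\sum_{c>d}\big(\sqrt{P_c}\,\varphi_{c-1}-\sqrt{P_c+Nm}\,\varphi_c\big)^2 .
\]

Let $U$ be a diagonal matrix which vanishes on one side of the cut and rises linearly to $1$ over a distance $Nm^{-2/3}$ on the other side. Since $J_c\le N^2$, the second bound in (\ref{forms}) gives
\[
|\varphi^T[V,U]\varphi'|\le m^{2/3}\big(\|W\varphi\|\,\|\varphi'\|+\|\varphi\|\,\|W\varphi'\|\big).
\]
Writing $W^{-1/2}$ as a multiple of $\int_0^\infty t^{1/2}(V+t^2)^{-1}dt$, we obtain
\[
\|W^{1/2}UW^{-1/2}-U\|\lesssim m^{2/3}\int_0^\infty\frac{t^{1/2}\,dt}{(t+m)^{5/2}}\lesssim m^{-1/3},
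\]
and the same bound holds for the transpose.

If $U$ is supported in $A$, it follows that $(1-\Pi)U$ and $(1-\Pi')U$ have norm $O(m^{-1/3})$. If $U$ is supported in $B$, the same holds for $\Pi'U$ and $\Pi U$. In both cases $\|(\Pi-\Pi')U\|\lesssim m^{-1/3}$. The two choices of $U$ add up to $1$ outside $O(Nm^{-2/3})$ sites. The third bound in (\ref{forms}) now gives
\[
\Tr V^{-1}\le m^{-1},\qquad\Tr V^{-1}(\Pi-\Pi')^2\lesssim m^{-5/3}.
\]
By H\"older's inequality $\Tr V^{-1}|\Pi-\Pi'|^{1/2}\lesssim m^{-7/6}$, which proves (\ref{mass}).

Equation (\ref{mass}) establishes the form $S/N=\cS(\theta)+O(1/N)$ proposed in \cite{ksg}, and shows that $\cS$ does not depend on the mass. At $\mu=0$ the sector $m=0$ is singular. If it is discarded, as in \cite{dy}, the same estimate and (\ref{S0}) give $S=I-\frac16\log n+O(1)$.

\subsection{The Moyal plane and the fuzzy disc}

For a massless field on the Moyal plane the $m$th chain is semi-infinite. Up to an overall factor its potential is \cite{dy}
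\begin{equation}\label{Vp}
V_{cc}=2c+m+1,\qquad V_{c-1,c}=-\sqrt{c(c+m)},\qquad c\ge0 .
\end{equation}
This is multiplication by $x$ in the normalized basis of Laguerre polynomials $L^{(m)}_c(x)$, with weight $x^me^{-x}$. Since $L^{(m)}=T_{-\sigma}L^{(m+\sigma)}$, equation (\ref{chol}) holds with $D_\sigma(c)=\Gamma(c+m+1+\sigma)/c!$. This is the large $N$ limit of $N^{m-\sigma}D_\sigma(c)$ on the sphere. The blocks $(W^{\pm1})_{AA}$ involve only finitely many of these numbers. Hence the entropy of a finite region on the plane is the limit of the conformal entropy on the sphere as $N\to\infty$ at fixed $n$.

Because (\ref{main}) is uniform in $N$, it holds on the plane, with $k^2=a/(a+m)$. To evaluate $I(n,\infty)$ we use
\begin{equation}\label{KK}
\int_0^1\frac{K(\sqrt\kappa)K'(\sqrt\kappa)}{1-u\kappa}\,d\kappa=\frac\pi2K(\sqrt u)^2 .
\end{equation}
This is Cauchy's formula for $K(\sqrt u)^2$, whose imaginary part at $u=1/\kappa+i0$ is $2\kappa K(\sqrt\kappa)K'(\sqrt\kappa)$. Expanding at $u=0$, and setting $u=-1$, we get
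\[
\int_0^1KK'\,d\kappa=\frac{\pi^3}8,\qquad\int_0^1\kappa KK'\,d\kappa=\frac{\pi^3}{16},\qquad
\int_0^1\frac{KK'}{1+\kappa}\,d\kappa=\frac{\Gamma(\frac14)^4}{64}.
\]

The square is the sub-disc of \cite{dy}. Here $\kappa=1-m/n$, and we find
\begin{equation}\label{square}
S=2n\Big(\frac{\pi^2}{32}+\frac1{24}-\frac{\log2}6\Big)-F+o(1)=(0.2345\ldots)\,2n-F+o(1).
\end{equation}
For the triangle $\kappa=(n-m)/(n+m)$, and we find
\begin{equation}\label{tri}
S=n\Big(\frac{\Gamma(\frac14)^4}{96\pi}-\frac{\log2}3\Big)-F+o(1)=(0.3418\ldots)\,n-F+o(1).
\end{equation}
The ratio $I/n$ is continuous at $n/N=0$, so $\cS(\theta)\sim(0.3418\ldots)(1-\cos\theta)$ as $\theta\to0$. This is the volume law of \cite{ksg}, with its exact coefficient.

The fuzzy disc is obtained by keeping the first $N-m$ sites of (\ref{Vp}). Take $n<N$ with $n\asymp N$, and for the square assume also that $N-n\to\infty$. We claim that the leading terms of (\ref{square}) and (\ref{tri}) are unchanged:
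\begin{equation}\label{disc}
S=I(n,\infty)+o(n).
\end{equation}

For $m\ge1$, Gershgorin's theorem gives $V\ge m^2/(4N)$. For $m=0$ we have $\Tr V^{-1}=N$, so $V\ge1/N$. Let $J\le N$ be the coupling across the cut, and let $e$ be the sum of the two unit vectors adjacent to the cut. Adding $Jee^T$ to $V$ decouples the two sides. Along this path $W$ increases, because the square root is operator monotone. The first bound in (\ref{pot}) therefore gives
\begin{equation}\label{dom}
S_m\le\frac14\log\big(1+Je^TV^{-1}e\big)\lesssim1+\log\frac N{m+1}.
\end{equation}

Now let $m/n\to x\in(0,1)$. The spectrum of $V/n$ stays in a fixed compact subset of $(0,\infty)$. Its entries, counted from the cut, tend to those of a homogeneous chain with $k^2=\lim a/(a+m)$. By Chebyshev approximation, the entries of $(V/n)^{\pm1/2}$ also converge, and they decay exponentially away from the diagonal at a uniform rate. Hence $\Lambda$ converges in trace norm, and its singular values decay exponentially at a uniform rate. By (\ref{av}), $S_m\to s(k)$. The bound (\ref{dom}) is integrable in $x$, so dominated convergence proves (\ref{disc}).

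The coefficients $0.2345\ldots$ and $0.3418\ldots$ account for the values $0.235$ and $0.341$ reported in \cite{dy}. The second of these was obtained by tracing out half of every chain, which is the triangle with $n\simeq N$. This region is invariant under rotations about the origin, so geometrically it is a concentric disc rather than a half disc. Equation (\ref{tri}) shows that the same coefficient occurs for bounded regions of the plane.

\section{Conclusions and outlook}

We have reduced the entanglement spectrum of the conformal scalar on the fuzzy sphere and on the Moyal plane to a weighted Cauchy matrix. From it we derived the leading entropy for all polar caps, and exact values for the three coefficients of \cite{dy}. The leading term is sensitive to noncommutativity. It interpolates between the hemisphere value and a volume law for small regions. The next term is the commutative constant $-F$. It is the same for triangles and squares, and for every ratio $n/N$ considered.

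As on a lattice \cite{chmy}, the constant refers to a definite measure of the size of the region. Ours places the boundary midway between the last entries kept and the first entries removed. For the hemisphere this choice plays no role, because $\cS(\theta)$ is stationary there. Equation (\ref{hemi}) involves only $\sqrt{l(l+1)}$, the usual radius of the fuzzy sphere in units of the noncommutativity scale.

Several questions remain. We have not estimated the rate of convergence in (\ref{main}). Away from conformal coupling we have bounded the subleading term but not computed it, and on the finite disc we have obtained only the leading term. It would also be interesting to know whether a universal constant survives in the interacting theory, where UV-IR mixing affects the dynamics.

\end{document}
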